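# The $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence for arbitrary spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel and Heard identified the $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence for $[X,Y]_*$ when $E^\vee_*X$ is pro-free and $E^\vee_*Y$ is finitely generated, pro-free, or of bounded torsion. We identify it for all $X$ and $Y$, at every height and prime, as continuous cohomology of the Morava stabilizer group. We extend their Ext formula to all $Y$ and show that their hypothesis on $X$ is necessary. We then construct a strongly convergent modification of the spectral sequence for which the Ext formula holds with no hypothesis on either spectrum. Finally, we show that $E^\vee_*Y$ need not be an $L$-complete comodule when $n\ge2$.

## 1. Introduction

Fix a prime $p$ and a height $n\ge1$. Let $E=E_n$ be Morava $E$-theory and $G$ the extended Morava stabilizer group. Put $R=E_0$, with maximal ideal $\mathfrak m=(p,u_1,\dots,u_{n-1})$ and residue field $k=\mathbb F_{p^n}$.

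Spectra and $E$-modules are $K(n)$-local unless stated otherwise. This loses no generality. We write $\otimes$ for the $K(n)$-local smash product and $\mathbf 1$ for its unit, and set
$$E^\vee_*Y=\pi_*(E\otimes Y),\qquad \Gamma=E^\vee_*E,\qquad [X,Y]_t=\pi_tF(X,Y).$$
Let $E_r^{s,t}(X,Y)\Rightarrow[X,Y]_{t-s}$ be the $K(n)$-local $E$-Adams spectral sequence of Devinatz and Hopkins [DH, Appendix A].

### Previous results

Barthel and Heard [BH] asked whether its $E_2$-term is an Ext group, and in what generality it is continuous group cohomology. They worked under the hypothesis

$(*)$ $E^\vee_*Y$ is finitely generated, pro-free, or annihilated by a power of $\mathfrak m$.

Assuming $(*)$, they proved [BH, Theorems 3.1 and 4.3] that
$$E_2^{s,t}(X,Y)\cong\widehat{\operatorname{Ext}}{}^{s,t}_\Gamma(E^\vee_*X,E^\vee_*Y)\quad\text{if }E^\vee_*X\text{ is pro-free},\tag{1.1}$$
$$E_2^{s,t}(\mathbf 1,Y)\cong H^s_c(G,E^\vee_tY).\tag{1.2}$$
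Here $\widehat{\operatorname{Ext}}$ is relative Ext of $L$-complete comodules, and $H_c^*$ is the cohomology of continuous cochains.

Other conditional forms of (1.2) appear in [DH], [HMS] and [LN]. Davis [Da], together with Davis–Torii [DT], obtains it under a Mittag-Leffler condition; Li and Zhang [LZ] use a similar condition. For closed $H\le G$, [DH, Theorem 2] computes $E_2(X,E^{hH})$ for every $X$.

For arbitrary $Y$, Mor [Mo] gives a description by pro-étale sheaf cohomology, which he identifies with continuous cohomology for suitable $Y$. Davis and Lawson [DL] construct a different spectral sequence, with different coefficients. They record as open whether the Adams $E_2$-term can always be expressed as a continuous cohomology group.

### New results

Let $A_*=[E,E]_*$ be the ring of operations, and put $A=A_0$. It acts on $[X,E\otimes Y]_*$ through the factor $E$. Throughout, Ext over a ring means ordinary Ext of abstract left modules.

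Call an $A$-module *discrete* if all its cyclic submodules are finite. The *canonical topology* on an $A$-module $M$ has as a basis of neighbourhoods of $0$ the submodules $M'$ with $M/M'$ discrete. We show in §3 that it always makes $M$ a Hausdorff topological $A$-module.

**Theorem A.** *For all $X$ and $Y$ and every closed subgroup $H\le G$, there are natural isomorphisms*
$$E_2^{s,t}(X,E^{hH}\otimes Y)\cong\operatorname{Ext}^s_{\mathbb Z_p[[H]]}\big(\mathbb Z_p,[X,E\otimes Y]_t\big)\cong H^s_c\big(H,[X,E\otimes Y]_t\big),$$
*where the coefficients have the canonical topology. In particular, (1.2) holds for every $Y$.*

*One may instead use any topology in which the coefficient module is an inverse limit of discrete $A$-modules. This includes the $\mathfrak m$-adic topology whenever it is Hausdorff and $G$ acts continuously for it.*

This answers the question of Davis–Lawson and the second question of Barthel–Heard. The next theorem removes $(*)$ from (1.1).

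**Theorem B.**

1. *If $E^\vee_*X$ is pro-free, then for every $Y$ there is a natural isomorphism*
$$E_2^{s,t}(X,Y)\cong\operatorname{Ext}^{s,t}_{A_*}(E^\vee_*X,E^\vee_*Y).$$
2. *Every $L$-complete $\Gamma$-comodule is naturally an $A_*$-module, and $\widehat{\operatorname{Ext}}_\Gamma(M,B)\cong\operatorname{Ext}_{A_*}(M,B)$ for all comodules $M,B$ with $M$ pro-free. Hence (1.1) holds whenever the $A_*$-action on $E^\vee_*Y$ comes from a comodule structure. This includes the cases $(*)$, and all $Y$ when $n=1$.*
3. *If an isomorphism as in (1) exists for a given $X$ and all $Y$, then $E^\vee_*X$ is pro-free.*

By (3), the hypothesis on $X$ can only be removed by modifying the spectral sequence. This can be done.

**Theorem C.** *The functor $Y\mapsto E\otimes Y$, from $K(n)$-local spectra to left module spectra over $\operatorname{End}(E)$, is fully faithful. For all $X$ and $Y$ there is a strongly convergent spectral sequence*
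$${}'E_2^{s,t}=\operatorname{Ext}^{s,t}_{A_*}(E^\vee_*X,E^\vee_*Y)\Longrightarrow[X,Y]_{t-s}.$$
*There is an integer $m$, depending only on $n$ and $p$, such that ${}'E_{m+1}^{s,t}=0$ for $s\ge m$. There is a map $E_r\to{}'E_r$ of spectral sequences, which is an isomorphism for $r\ge2$ when $E^\vee_*X$ is pro-free.*

The last result shows that comodules and the $\mathfrak m$-adic topology are not adequate in general. It also answers negatively the Künneth question raised in [BH, §1.3]. We write $\boxtimes$ for the $L$-completed tensor product over $E_*$.

**Theorem D.** *For every $n\ge2$ and every $p$ there is a $Y$ such that $E^\vee_1Y$ is $\mathfrak m$-adically complete and Hausdorff, but the action of $G$ on it is not $\mathfrak m$-adically continuous. The $A_*$-action on $E^\vee_*Y$ comes from no $L$-complete comodule structure, and the Künneth map $\Gamma\boxtimes E^\vee_*Y\to E^\vee_*(E\otimes Y)$ is not surjective.*

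### Method

The hypothesis $(*)$ is used in [BH] to compute the $E_1$-term by a Künneth formula. We never compute that term. We show instead that, for an $E$-module $N$, the group $E^\vee_tN$ is the value at $A$ of an additive functor on projective profinite $R$-modules. Since $A$ is Noetherian, this suffices to compute the Ext groups we need.

Realizing finite type resolutions of the trivial module by spectra is an idea from [GHMR] and [He]. Adams spectral sequences built from injectives are classical; see [De] for uncompleted homology. Torii [To] gives a different embedding of the $K(n)$-local category, using discrete $G$-spectra. A topology related to ours is used for uncompleted homology in [BP]. Theorem D is modelled on the non-exactness of completed direct sums [Ba, Appendix B].

## 2. Preliminaries

We use the following known results.

**(F1)** ([HS, Appendix A]; see also [BH, §1].) The $L$-complete $R$-modules form an abelian subcategory of $R$-modules with enough projectives. Its projectives are the pro-free modules, that is, the completions of free modules, and these are flat. An $L$-complete module $M$ is pro-free if and only if $\operatorname{Tor}_1^R(k,M)=0$. Every $L$-complete module has a pro-free resolution of length at most $n$, and surjects onto its $\mathfrak m$-adic completion.

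The homotopy groups of a $K(n)$-local $E$-module $N$ are $L$-complete. If $F$ is another such module and $\pi_*F$ is pro-free, then homotopy classes of $E$-module maps $F\to N$ correspond bijectively to $E_*$-linear maps $\pi_*F\to\pi_*N$.

**(F2)** ([Ho], [DH].) Let $\mu$ and $\eta$ be the product and unit of $E$. For $a\in A_*$ and $x\in\Gamma$, put $\lambda_a(x)=\mu(a\otimes1)x\in E_*$. The map $x\mapsto(g\mapsto\lambda_g(x))$ identifies $\Gamma$ with the continuous functions $C(G,E_*)$. It is linear for the module structure coming from the right-hand factor $E$.

Dually, $A_*$ is the twisted completed group ring $E_*[[G]]$, with $gr=g(r)g$, and $\lambda$ is the pairing of measures with functions. For $H$ closed, the map $E^{hH}\to E$ identifies $\pi_*(E^{hH}\otimes E)$ with $C(G/H,E_*)$. Also $E^{hG}\simeq\mathbf 1$.

**(F3)** (Lazard [La].) Every closed $H\le G$ is a compact $p$-adic Lie group, and $\mathbb Z_p[[H]]$ is Noetherian.

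**(F4)** (Hopkins–Ravenel; see [DH, Appendix A] and [Ma, §§3, 10.2].) Let $\bar E$ be the fibre of $\eta:\mathbf 1\to E$. The map $\bar E^{\otimes d}\to\mathbf 1$ is null for some $d\ge1$.

Put $Y_s=\bar E^{\otimes s}\otimes Y$ and $I^s=\Sigma^sE\otimes Y_s$. The fibre sequences $Y_{s+1}\to Y_s\to E\otimes Y_s$ define the Adams spectral sequence, with $E_1^{s,t}(X,Y)=[X,I^s]_t$. They split after tensoring with $E$. Hence there is an exact sequence of $A_*$-modules
$$0\to[X,E\otimes Y]_*\to[X,E\otimes I^0]_*\to[X,E\otimes I^1]_*\to\cdots.\tag{2.1}$$
Each $I^s$ is an $E$-module.

The ring $A_*$ is even and has a unit of degree $2$. A graded module $M$ is therefore equivalent to the pair of $A$-modules $(M_0,M_1)$, and
$$\operatorname{Ext}^{s,t}_{A_*}(M,D)=\operatorname{Ext}^s_A(M_0,D_t)\oplus\operatorname{Ext}^s_A(M_1,D_{t+1}).\tag{2.2}$$
The same holds for $E_*$ and $R$.

**Lemma 2.1.** *The ring $A$ is flat as a left and as a right $R$-module, and $IA=AI$ for every $G$-stable ideal $I\subset R$. Moreover, $A$ is left Noetherian.*

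*Proof.* As a left $R$-module, $A=R[[G]]$ is a product of copies of $R$, so it is flat. The anti-automorphism $rg\mapsto g^{-1}r$ gives right flatness. Since $I$ is finitely generated and $A$ is compact, both $IA$ and $AI$ are the closure of $I[G]$.

Choose an open subgroup $U$ acting trivially on $R/\mathfrak m^2$, and hence on $\operatorname{gr}_{\mathfrak m}R=k[x_1,\dots,x_n]$. The ring $R[[U]]$ is complete and separated for its $\mathfrak m$-adic filtration. Its associated graded ring is $k[[U]][x_1,\dots,x_n]$, which is Noetherian by (F3) and the Hilbert basis theorem. So $R[[U]]$ is left Noetherian. Finally, $A$ is a finitely generated left $R[[U]]$-module. ∎

Thus every left ideal of the profinite ring $A$ is closed. Every finitely generated $A$-module has a natural profinite topology, whose open submodules are those of finite index. Linear maps between such modules are continuous. A module is discrete in our sense exactly when $A$ acts continuously for the discrete topology.

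Given a closed subgroup $H$, we write $\Lambda=\mathbb Z_p[[H]]\subset A$. By (F3) we can fix a resolution $P_\bullet\to\mathbb Z_p$ by finitely generated free $\Lambda$-modules, with $P_0=\Lambda$.

## 3. The canonical topology

**Proposition 3.1.** *The canonical topology makes every $A$-module $M$ a Hausdorff topological $A$-module, and every $A$-linear map continuous. It induces the profinite topology on each finitely generated submodule. Every compact subset of $M$ lies in a finitely generated submodule.*

*Proof.* Discrete modules are closed under submodules and direct sums. So the stated neighbourhoods define a group topology, and linear maps are continuous. The action $A\times M\to M$ is continuous because the action on each discrete quotient is.

Let $\Omega=\operatorname{Hom}^c(A,\mathbb Q_p/\mathbb Z_p)$ be the group of continuous characters, with $(bf)(a)=f(ab)$. It is a discrete $A$-module. For finitely generated $V$, the group $\operatorname{Hom}_A(V,\Omega)$ is the Pontryagin dual of $V$. This functor of $V$ is exact and faithful. Since $A$ is Noetherian, Baer's criterion shows that $\Omega$ is an injective $A$-module, as is any direct sum of copies of $\Omega$.

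If $0\ne x\in M$, a nonzero map $Ax\to\Omega$ therefore extends to $M$. Its kernel is open and does not contain $x$, so $M$ is Hausdorff.

On a finitely generated module, the canonical topology is the profinite one. The inclusion of such a submodule in $M$ is a continuous injection from a compact space to a Hausdorff space, hence an embedding.

Suppose that a compact subset $S$ lies in no finitely generated submodule. Inductively choose $x_i\in S$ outside $M^{i-1}=Ax_1+\dots+Ax_{i-1}$. Choose $f_i:M\to\Omega$ with $f_i(M^{i-1})=0$ and $f_i(x_i)\ne0$. These maps define a homomorphism $\bigcup_iM^i\to\bigoplus_i\Omega$, which extends by injectivity to $f:M\to\bigoplus_i\Omega$.

The map $f$ is continuous with discrete target, so $f(S)$ is finite. But for $j<i$ we have $f_i(x_j)=0\ne f_i(x_i)$. The elements $f(x_i)$ are therefore distinct, a contradiction. ∎

**Proposition 3.2.** *Suppose that $M$ has the canonical topology, or is an inverse limit of discrete $A$-modules with the limit topology. Then there is a natural isomorphism $H^*_c(H,M)\cong\operatorname{Ext}^*_\Lambda(\mathbb Z_p,M)$.*

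*Proof.* For inverse limits we use the standard argument of Lazard. Let $\mathrm{Bar}_s=\mathbb Z_p[[H^{s+1}]]$ be the completed bar resolution. The complex of continuous cochains is $\operatorname{Hom}^c_\Lambda(\mathrm{Bar}_\bullet,M)$: this holds for discrete $M$ and passes to limits.

Both $\mathrm{Bar}_\bullet$ and $P_\bullet$ are projective resolutions of $\mathbb Z_p$ in profinite $\Lambda$-modules. They are therefore continuously homotopy equivalent. Every $\Lambda$-linear map $P_s\to M$ is continuous, so the claim follows.

For the canonical topology, Proposition 3.1 shows that the cochain complex of $M$ is the filtered union of the cochain complexes of its finitely generated $A$-submodules. These are profinite, so the first case applies to them. The functor $\operatorname{Hom}_\Lambda(P_\bullet,-)$ also preserves filtered unions. ∎

## 4. Extended modules and the proof of Theorem A

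Let $\mathcal P$ be the category of projective profinite $R$-modules and continuous linear maps. Its objects are the products of copies of $R$, and include $R[[S]]$ for every profinite set $S$. Since $R$ is regular local of dimension $n$, every profinite $R$-module has a resolution in $\mathcal P$ of length at most $n$ [Br]. Any two resolutions in $\mathcal P$ of the same module are homotopy equivalent in $\mathcal P$.

Let $T$ be any additive contravariant functor from $\mathcal P$ to abelian groups. Right multiplication $\rho_b(a)=ab$ is an endomorphism of $A$ in $\mathcal P$. The rule $b\xi=T(\rho_b)\xi$ makes $T(A)$ a left $A$-module. In the same way, $T(R)$ is an $R$-module.

The inclusion $R\to A$ induces an $R$-linear map $\epsilon:T(A)\to T(R)$. For an $A$-module $V$, restriction of scalars followed by $\epsilon$ gives
$$\theta_V:\operatorname{Ext}^*_A(V,T(A))\to\operatorname{Ext}^*_R(V,T(R)).$$

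**Lemma 4.1.**

1. *The $A$-module $T(A)$ has injective dimension at most $n$.*
2. *If $V$ is finitely generated over $R$, then $\theta_V$ is an isomorphism.*
3. *The groups $\operatorname{Ext}^s_\Lambda(\mathbb Z_p,T(A))$ vanish for $s>0$. The projection $A\to R[[G/H]]$ induces an isomorphism $T(R[[G/H]])\cong\operatorname{Hom}_\Lambda(\mathbb Z_p,T(A))$.*

*Proof.* For a finitely generated free $A$-module $Q$, additivity gives a natural isomorphism
$$T(Q)\cong\operatorname{Hom}_A(Q,T(A)),\qquad \xi\mapsto\big(q\mapsto T(a\mapsto aq)(\xi)\big).\tag{4.1}$$
Likewise $T(F)\cong\operatorname{Hom}_R(F,T(R))$ for a finitely generated free $R$-module $F$.

(1) Let $V$ be a finitely generated $A$-module. By Lemma 2.1 it has a resolution $Q_\bullet$ by finitely generated free $A$-modules, and (4.1) gives
$$\operatorname{Ext}_A^s(V,T(A))=H^s(T(Q_\bullet)).$$
Now $Q_\bullet$ is also a resolution of $V$ in $\mathcal P$. It is therefore homotopy equivalent in $\mathcal P$ to a complex of length at most $n$. Additive functors preserve homotopy equivalences, so these Ext groups vanish for $s>n$. Baer's criterion gives (1).

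(2) Choose also a resolution $F_\bullet\to V$ by finitely generated free $R$-modules, and an $R$-linear chain map $\phi:F_\bullet\to Q_\bullet$ over the identity. It is continuous, and so is a homotopy equivalence in $\mathcal P$. The map $\theta_V$ is induced by $f\mapsto\epsilon f\phi$. Under (4.1) and its analogue for $R$, this is the homotopy equivalence $T(\phi)$.

(3) A continuous section of $G\to G/H$ gives an isomorphism
$$A\cong R[[G/H]]\,\widehat\otimes_{\mathbb Z_p}\Lambda$$
of profinite $(R,\Lambda)$-bimodules. The augmented complex $P_\bullet\to\mathbb Z_p$ is exact, bounded below, and consists of projective profinite $\mathbb Z_p$-modules. It therefore has a continuous $\mathbb Z_p$-linear contraction. Hence the augmented complex $A\otimes_\Lambda P_\bullet\to R[[G/H]]$ is contractible in $\mathcal P$. Applying $T$ and (4.1), we find that
$$0\to T(R[[G/H]])\to\operatorname{Hom}_\Lambda(P_0,T(A))\to\operatorname{Hom}_\Lambda(P_1,T(A))\to\cdots$$
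is exact. ∎

We now construct the functors to which the lemma will be applied. For $P\in\mathcal P$, the continuous dual $P^*=\operatorname{Hom}_R^c(P,R)$ is pro-free. By (F1), $\pi_0$ is an equivalence from the homotopy category of $E$-modules with even pro-free homotopy to the category of pro-free $R$-modules. Let $\mathbb E$ be an inverse equivalence.

By (F2), $\mathbb E(A^*)$ is $E\otimes E$, regarded as a module through its right-hand factor. Under this identification:

- $\rho_b$ induces $b\otimes1$, since $\lambda_{ab}(x)=\lambda_a((b\otimes1)x)$;
- $R\to A$ induces $\mu$;
- $A\to R[[G/H]]$ induces $E^{hH}\otimes E\to E\otimes E$.

For an $E$-module $N$, a spectrum $X$ and an integer $t$, define
$$T(P)=[X,\mathbb E(P^*)\otimes_EN]_t.\tag{4.2}$$
Then $T(A)=[X,E\otimes N]_t$ with its usual $A$-action. The map $\epsilon$ is induced by the action $E\otimes N\to N$, and $T(R[[G/H]])=[X,E^{hH}\otimes N]_t$.

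**Proof of Theorem A.** Apply Lemma 4.1(3) to (4.2) with $N=I^s$. It shows that (2.1) resolves $[X,E\otimes Y]_t$ by modules acyclic for $\operatorname{Hom}_\Lambda(\mathbb Z_p,-)$. It also gives isomorphisms
$$[X,E^{hH}\otimes I^s]_t\cong\operatorname{Hom}_\Lambda\big(\mathbb Z_p,[X,E\otimes I^s]_t\big).$$
They are induced by $E^{hH}\to E$, so they commute with the differentials. The complex on the left is $E_1^{*,t}(X,E^{hH}\otimes Y)$. This proves the first isomorphism. Proposition 3.2 gives the second, for either kind of topology.

Finally, suppose that $M=[X,E\otimes Y]_t$ is $\mathfrak m$-adically Hausdorff with continuous $G$-action. It is $L$-complete, so $M=\lim_jM/\mathfrak m^jM$ by (F1). Each quotient is an $A$-module by Lemma 2.1. An element $x\in M/\mathfrak m^jM$ has finite $G$-orbit, so $R[G]x$ is finite. This finite set is dense in the profinite module $Ax$, and hence equals it. Thus $M/\mathfrak m^jM$ is discrete. ∎

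## 5. Proof of Theorem B

**Lemma 5.1.** *Let $W$ be an $R$-module with $\operatorname{Tor}^R_*(k,W)=0$, and let $D$ be an $L$-complete $R$-module. Then $\operatorname{Ext}^*_R(W,D)=0$. If both are $A$-modules, then also $\operatorname{Ext}_A^*(W,D)=0$.*

*Proof.* If $\mathfrak mD=0$, then $\operatorname{Ext}_R^s(W,D)=\operatorname{Hom}_k(\operatorname{Tor}_s^R(k,W),D)=0$. Vanishing follows when a power of $\mathfrak m$ kills $D$. For $\mathfrak m$-adically complete $D$, it follows from the exact sequence
$$0\to D\to\prod_jD/\mathfrak m^jD\to\prod_jD/\mathfrak m^jD\to0.$$
A finite pro-free resolution gives it for every $L$-complete $D$.

Now let both be $A$-modules, and put $W'=A\otimes_RW$. Let $F_\bullet\to W$ be a free $R$-resolution. By Lemma 2.1, $A\otimes_RF_\bullet$ is a free $A$-resolution of $W'$ and is $R$-flat. Moreover,
$$k\otimes_RA\otimes_RF_\bullet=(A/\mathfrak mA)\otimes_k(k\otimes_RF_\bullet)$$
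is acyclic. Thus $W'$ satisfies the Tor hypothesis, and $\operatorname{Ext}_A^*(W',D)=\operatorname{Ext}_R^*(W,D)=0$.

The kernel $W''$ of the surjection $W'\to W$ also satisfies the Tor hypothesis. We obtain $\operatorname{Hom}_A(W,D)=0$ and $\operatorname{Ext}_A^{s+1}(W,D)\cong\operatorname{Ext}_A^s(W'',D)$. Induction on $s$, for all such $W$ at once, finishes the proof. ∎

Apply the lemma to $W=F^\wedge_{\mathfrak m}/F$ with $F$ free. It gives the known fact that
$$\operatorname{Ext}_R^s(M,D)=0\quad\text{for }s>0,\ M\text{ pro-free},\ D\ L\text{-complete}.\tag{5.1}$$

We consider two kinds of $E_*$-linear maps $\epsilon:D\to B$, with $D$ a graded $A_*$-module.

- **Topological:** $D=E^\vee_*N$ and $B=\pi_*N$, for an $E$-module $N$.
- **Algebraic:** $B$ is an $L$-complete $E_*$-module, $D=\Gamma\boxtimes B$ with $A_*$ acting on $\Gamma$, and $\epsilon$ is the counit.

In the algebraic case, $\Gamma\boxtimes-$ is the right exact functor that takes a pro-free module $F$ to $C(G,F)$. The left and right $\mathfrak m$-adic filtrations on $\Gamma$ agree, so either can be used to form the completion.

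In both cases $D$ and $B$ are $L$-complete, and $D_t\to B_t$ has the form $T(A)\to T(R)$. For the first case, use (4.2) with $X=\mathbf 1$. For the second, use $T(P)=L_0(P^*\otimes_RB_t)$, where $L_0$ is $L$-completion.

**Proposition 5.2.** *Let $M$ be a graded $A_*$-module which is flat over $E_*$, with $M/\mathfrak mM$ degreewise discrete. In either case above,*
$$\theta_M:\operatorname{Ext}_{A_*}^{*,*}(M,D)\to\operatorname{Ext}_{E_*}^{*,*}(M,B)$$
*is an isomorphism.*

*Proof.* Let $\mathcal G$ be the class of graded $A_*$-modules for which $\theta$ is an isomorphism. It is closed under shifts and direct sums, and has the two-out-of-three property for short exact sequences. By the telescope sequence, it is closed under sequential colimits.

By Lemma 4.1(2) and (2.2), $\mathcal G$ contains the degreewise finite modules. A discrete module is the union of the finite stages of its socle series, whose successive quotients are direct sums of finite modules. So $\mathcal G$ contains the degreewise discrete modules.

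Put $v_0=p$ and $I_j=(v_0,\dots,v_{j-1})\subset E_*$. Thus $I_0=0$ and $I_n=\mathfrak mE_*$. The ideal $I_j$ is $G$-stable, and $v_j$ is $G$-invariant modulo $I_j$. By density of $E_*[G]$, the element $v_j$ is central in $A_*/I_jA_*$.

We prove $M/I_jM\in\mathcal G$ by descending induction on $j$. For $j=n$ this module is discrete. For $j<n$, flatness gives an injection of $A_*$-modules
$$M/I_jM\hookrightarrow W=v_j^{-1}(M/I_jM).$$
Its cokernel is a sequential union whose successive quotients are shifts of $M/I_{j+1}M$. The cokernel therefore lies in $\mathcal G$.

On $\operatorname{Tor}_*^{E_*}(E_*/I_n,W)$, the element $v_j$ acts both invertibly and as zero, so these groups vanish. By Lemma 5.1, the source and target of $\theta_W$ vanish. Hence $W\in\mathcal G$, and so $M/I_jM\in\mathcal G$. The case $j=0$ is the claim. ∎

We will also use the following observation:

$(\dagger)$ *For homogeneous $z\in\Gamma\boxtimes B$, the set $\{(\lambda_a\boxtimes1)z:a\in A\}$ has finite image in $B/\mathfrak mB$.*

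Indeed, $L$-completion does not change a module modulo $\mathfrak m$. So, modulo $\mathfrak m$, the element $z$ is a finite sum $\sum\gamma_i\otimes b_i$ with $\gamma_i\in\Gamma_0$. The image in question lies in the $k$-span of the $b_i$.

**Proof of Theorem B(2).** For a comodule $(B,\psi)$, define
$$a\cdot x=(\lambda_a\boxtimes1)\psi(x).$$
The coproduct $\Delta$ of $\Gamma$ is induced by $1\otimes\eta\otimes1$, so $(\lambda_a\boxtimes1)\Delta=a\otimes1$. On an extended comodule, our formula therefore gives the action used in the algebraic case above.

In general, coassociativity gives $\psi(a\cdot x)=a\psi(x)$. Since $\psi$ is injective and $E_*$-linear, the formula defines an $A_*$-module structure extending the $E_*$-structure. Comodule maps are $A_*$-linear. By $(\dagger)$, every comodule is degreewise discrete modulo $\mathfrak m$.

Let $M$ be a pro-free comodule and $B'$ an $L$-complete $E_*$-module. By Proposition 5.2 and (5.1), the module $\Gamma\boxtimes B'$ is acyclic for $\operatorname{Hom}_{A_*}(M,-)$. Consider
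$$\operatorname{Hom}_\Gamma(M,\Gamma\boxtimes B')\to\operatorname{Hom}_{A_*}(M,\Gamma\boxtimes B')\xrightarrow{\ \theta\ }\operatorname{Hom}_{E_*}(M,B').$$
The composite is the adjunction isomorphism and $\theta$ is an isomorphism, so the first map is one too.

By definition, $\widehat{\operatorname{Ext}}_\Gamma(M,B)$ is computed by applying $\operatorname{Hom}_\Gamma(M,-)$ to the cobar resolution of $B$. This is an exact resolution by extended comodules, so it also computes $\operatorname{Ext}_{A_*}(M,B)$.

Under $(*)$, the iterated Künneth maps are isomorphisms, and $1\otimes\eta\otimes1$ makes $E^\vee_*Y$ a comodule [BH, §1.3]. The resulting $A_*$-action is the usual one, because
$$(\mu\otimes1)(a\otimes1\otimes1)(1\otimes\eta\otimes1)=a\otimes1.\tag{5.2}$$

If $n=1$, every $E$-module $N$ is the cofibre of a map $F_1\to F_0$ which is injective on homotopy, with each $\pi_*F_i$ pro-free. The map $C(G,\pi_*F_1)\to C(G,\pi_*F_0)$ is again injective. Hence $E^\vee_*N\cong\Gamma\boxtimes\pi_*N$. All Künneth maps are thus isomorphisms, and the preceding paragraph applies to every $Y$. The assertion about (1.1) now follows from part (1), which we prove next. ∎

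**Proof of Theorem B(1).** Put $M=E^\vee_*X$. It is pro-free, hence a comodule by the above, so Proposition 5.2 applies to it. For every $E$-module $N$, that proposition and (5.1) show that $E^\vee_*N$ is acyclic for $\operatorname{Hom}_{A_*}(M,-)$. Moreover, the composite
$$[X,N]_*\to\operatorname{Hom}_{A_*}(M,E^\vee_*N)\xrightarrow[\cong]{\ \theta\ }\operatorname{Hom}_{E_*}(M,\pi_*N)$$
is an isomorphism, by (F1) with $F=E\otimes X$. So the first map is an isomorphism.

Applying $E^\vee_*$ therefore gives an isomorphism of complexes
$$E_1^{\bullet,*}(X,Y)\cong\operatorname{Hom}_{A_*}(M,E^\vee_*I^\bullet).\tag{5.3}$$
By (2.1), $E^\vee_*I^\bullet$ is a resolution of $E^\vee_*Y$, and its terms are acyclic. Taking cohomology proves the claim. ∎

**Proof of Theorem B(3).** Take for $Y$ the $E$-module $K=E/(p,u_1,\dots,u_{n-1})$. By Theorem A and Lemma 4.1(3), we have $E_2^{s,t}(X,K)=0$ for $s>0$.

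By (F2), $D=E^\vee_0K$ is $\operatorname{Hom}^c_R(A,k)$. This is a module over $\bar A=A/\mathfrak mA$. For a finitely generated $\bar A$-module $V$,
$$\operatorname{Hom}_{\bar A}(V,D)=\operatorname{Hom}_k^c(V,k),$$
which is exact and faithful in $V$. As in Proposition 3.1, it follows that $D$ is an injective cogenerator of $\bar A$-modules.

A free $A$-resolution of an $A$-module $M$ is $R$-flat. Reducing it modulo $\mathfrak m$ gives
$$\operatorname{Ext}^s_A(M,D)\cong\operatorname{Hom}_{\bar A}\big(\operatorname{Tor}^R_s(k,M),D\big).$$
Thus the vanishing of $\operatorname{Ext}^{1,*}_{A_*}(E^\vee_*X,E^\vee_*K)$ forces $\operatorname{Tor}_1^R(k,E^\vee_iX)=0$ for $i=0,1$. By (F1), $E^\vee_*X$ is pro-free. ∎

## 6. Proof of Theorem C

Let $\mathcal A=\operatorname{End}(E)$, an associative ring spectrum with $\pi_*\mathcal A=A_*$. We work with all left $\mathcal A$-modules, not only the $K(n)$-local ones. Write $\Phi Y=E\otimes Y$, with $\mathcal A$ acting on $E$.

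For each injective graded $A_*$-module $J$, Brown representability provides an $\mathcal A$-module $\mathbb J$ with
$$\pi_*F_{\mathcal A}(W,\mathbb J)\cong\operatorname{Hom}_{A_*}(\pi_*W,J),$$
naturally in $W$. We call such an $\mathcal A$-module *injective*. Any $\mathcal A$-module with injective homotopy is of this form.

Starting with any $Z=Z_0$, choose fibre sequences $Z_{s+1}\to Z_s\to\mathbb J_s$, with $\mathbb J_s$ injective and $\pi_*Z_s\to\pi_*\mathbb J_s$ a monomorphism. Mapping $W$ into this tower gives a spectral sequence with
$${}'E_2^{s,t}=\operatorname{Ext}^{s,t}_{A_*}(\pi_*W,\pi_*Z).\tag{6.1}$$

**Step 1: convergence when $Z=\Phi Y$.** Call a map of $\mathcal A$-modules a *ghost* if it is zero on homotopy groups. Write $\ell(Z)\le a$ if every composite of $a$ ghosts with target $Z$ is null. This property passes to retracts, and $\ell(\mathbb J)\le1$ for injective $\mathbb J$.

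If $Z'\to Z\to Z''$ is a fibre sequence with $\ell(Z')\le a$ and $\ell(Z'')\le b$, then $\ell(Z)\le a+b$. Indeed, a composite of $b$ ghosts into $Z$ lifts to $Z'$, and is then killed by $a$ further ghosts.

Let $N$ be an $E$-module. By Lemma 4.1(1), $\pi_*\Phi N$ has injective dimension at most $n$. The $n$th stage of its tower is therefore injective, and $\ell(\Phi N)\le n+1$.

By (F4), any $Y$ is a retract of the cofibre of $Y_d\to Y$. This cofibre is an iterated extension of the $d$ modules $E\otimes Y_s$, for $0\le s<d$. Hence
$$\ell(\Phi Y)\le m:=d(n+1).$$

Next, $\ell(Z_s)\le m$ implies $\ell(Z_{s+1})\le m$. To see this, write a composite of $m$ ghosts into $Z_{s+1}$ as $fg$, where $g$ is a ghost and $f$ is a composite of $m-1$ ghosts. The map $Z_{s+1}\to Z_s$ is a ghost, so its composite with $f$ is null. Thus $f$ factors through $\Sigma^{-1}\mathbb J_s$, and $fg$ is null.

For $Z=\Phi Y$, all the maps $Z_{s+m}\to Z_s$ are therefore null. It follows from the exact couple that ${}'E_{m+1}={}'E_\infty$ and that this page vanishes for $s\ge m$. It also follows that (6.1) converges strongly, with finite filtration, to $\pi_*F_{\mathcal A}(W,\Phi Y)$, for every $W$.

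**Step 2: full faithfulness.** We show that
$$F(X,Y)\to F_{\mathcal A}(\Phi X,\Phi Y)\tag{6.2}$$
is an equivalence.

First let $X=\mathbf 1$ and let $Y=N$ be an $E$-module. By Lemma 4.1(2) with $V=R$, the spectral sequence (6.1) for $W=E$ and $Z=\Phi N$ is concentrated on the line $s=0$. It gives
$$\pi_*F_{\mathcal A}(E,\Phi N)\cong\operatorname{Hom}_{A_*}(E_*,E^\vee_*N)\xrightarrow[\cong]{\ \theta\ }\pi_*N.$$
Precomposing with (6.2) gives the identity of $\pi_*N$. So (6.2) is an equivalence in this case. Both sides are exact in $Y$, and every $Y$ is a retract of a finite extension of $E$-modules. Hence (6.2) is an equivalence for $X=\mathbf 1$ and all $Y$.

Now allow $X$ to be any spectrum, with $\Phi X=L_{K(n)}(E\wedge X)$. If $C$ is a $K(n)$-acyclic $\mathcal A$-module, the bar resolution gives
$$F_{\mathcal A}(C,\Phi Y)\simeq\operatorname{Tot}F(\mathcal A^{\wedge\bullet}\wedge C,\Phi Y)\simeq0.$$
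Therefore $F_{\mathcal A}(\Phi X,\Phi Y)\simeq F_{\mathcal A}(E\wedge X,\Phi Y)$. Both sides of (6.2) thus take colimits in $X$ to limits. The map is an equivalence for the sphere, and hence for all $X$.

Taking $W=\Phi X$ in Step 1 now gives the required spectral sequence.

**Step 3: comparison.** Let $Z_\bullet$ be the tower of $\Phi Y$. Each map $\Phi Y_{s+1}\to\Phi Y_s$ is a ghost, since it is null as a map of spectra. Given a map $\Phi Y_s\to Z_s$, the composite $\Phi Y_{s+1}\to\mathbb J_s$ is therefore null. So the identity of $\Phi Y$ extends inductively to a map of towers $\Phi Y_\bullet\to Z_\bullet$. This gives the map $E_r\to{}'E_r$.

On $E_1$-terms it factors as
$$[X,I^\bullet]_*\to\operatorname{Hom}_{A_*}(E^\vee_*X,E^\vee_*I^\bullet)\to\operatorname{Hom}_{A_*}(E^\vee_*X,\pi_*\Sigma^\bullet\mathbb J_\bullet).$$
Suppose that $E^\vee_*X$ is pro-free. The first arrow is then the isomorphism (5.3). The second is induced by a map from an acyclic resolution of $E^\vee_*Y$ to an injective resolution, so it is a quasi-isomorphism. The map of spectral sequences is therefore an isomorphism from $E_2$ on. ∎

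## 7. Proof of Theorem D

Let $n\ge2$ and set
$$Y=L_{K(n)}\bigvee_{i\ge1}E/(p^i,u_1^i).$$
On $\Gamma_0=C(G,R)$, elements $g\in G$ and $r\in R$ of $A$ act by
$$(gf)(h)=f(hg),\qquad(rf)(h)=h(r)f(h).$$
The right $R$-action is pointwise multiplication, and it commutes with $A$. Let $\Pi=\prod_{i\ge1}\Gamma_0$, and let $c_0\subset\Pi$ consist of the sequences converging uniformly to zero. Define $A$-linear maps
$$\alpha(z)=(z_ip^i)_i,\qquad\beta(z)=(z_iu_1^i)_i.$$

For $F=L_{K(n)}\bigvee_iE$, the module $E^\vee_*F$ is even, with $E_0^\vee F=c_0$. The spectrum $Y$ is obtained from $F$ by taking first the cofibre of $\bigvee p^i$ and then that of $\bigvee u_1^i$. Since $\alpha$ is injective, the two long exact sequences give
$$M:=E^\vee_1Y=\ker\big(\beta:c_0/\alpha c_0\to c_0/\alpha c_0\big).$$

The sequence $p^i,u_1^i$ is regular on the flat module $\Gamma_0$. Hence the solutions of $\beta x=\alpha y$ in $\Pi$ are exactly the pairs $(x,y)=(\alpha z,\beta z)$ with $z\in\Pi$. Both $\alpha z$ and $\beta z$ lie in $c_0$ for every $z\in\Pi$. So $\alpha$ induces an isomorphism of $A$-modules
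$$\Pi/c_0\cong M.$$

If the class of $z$ lies in $\mathfrak m^jM$, then all but finitely many $z_i$ take values in $\mathfrak m^j$. If this holds for every $j$, then $z\in c_0$. Thus $M$ is $\mathfrak m$-adically Hausdorff. By (F1), it is complete.

Choose open subgroups $U_1\supset U_2\supset\cdots$ of $G$ with trivial intersection, and let $z_i$ be the characteristic function of $U_i$. If $g\ne1$, then $g\notin U_i$ for all large $i$. For those $i$, the function $gz_i-z_i$ is nonzero modulo $\mathfrak m$. The class of $z$ in $M/\mathfrak mM$ therefore has trivial stabilizer and infinite orbit. In particular, $G$ does not act continuously for the $\mathfrak m$-adic topology.

By $(\dagger)$, an action coming from a comodule structure has finite orbits modulo $\mathfrak m$. So no comodule structure induces the action on $E^\vee_*Y$.

Finally, suppose that the Künneth map were surjective. Then $(1\otimes\eta\otimes1)z$ would be the image of some $w\in\Gamma\boxtimes E^\vee_*Y$. By (5.2), we would have $gz=(\lambda_g\boxtimes1)w$ for all $g\in G$. This again contradicts $(\dagger)$. ∎
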